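\documentclass[twoside]{amsart}

\usepackage{latexsym,amssymb}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Cancellation and the Koszul complex]
{On cancellation for residually $S_2$ ideals \\ and the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the cancellation theorem of Corso and Polini from a comparison of two
subcomplexes of a Koszul complex. The argument involves no duality, and it works
in any local Cohen--Macaulay ring.
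\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a cancellation theorem of A.~Corso and C.~Polini
\cite[Theorem~2.3]{CP}. Let $I$ be an ideal of grade $g>0$ in a local Gorenstein
ring $R$, and let $\fa : I$ be an $s$-residual intersection. Their theorem asserts
that
\[
\fa I^t : I^t = \fa \qquad \text{for } 1 \leq t \leq s-g,
\]
provided that $I$ satisfies $G_s$, is weakly $(s-1)$-residually $S_2$, and,
locally in codimension $s$, is unmixed with $\Ext^{g+j}_R(R/I^j,R)=0$ for
$1\leq j\leq s-g$. In other words, $I^t$ can be cancelled from any inclusion
$LI^t \subset \fa I^t$. The prototype is Huneke's theorem for $s=g+1$
\cite[Theorem~2.2]{H}.

The proofs known to us go through Gorenstein duality. Huneke uses double
annihilators modulo a parameter ideal. Corso and Polini pass to an
$(s-1)$-residual intersection and need to know that its canonical module is the
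bidual of the image of $I^{s-g}$. This is the hard step, and they take it from the
proof of a theorem of Chardin, Eisenbud and Ulrich \cite[Theorem~4.1]{CEU}. Under
depth conditions on the powers of $I$, the cancellation is also reflected in the
perfect pairings found later by Eisenbud and Ulrich \cite[Theorem~2.2]{EU}; see
\cite{CNT} for analogous pairings of symmetric powers.

We show that this step can be omitted altogether. Put $t=s-g$, let $K$ be the
Koszul complex on $s$ generators of $\fa$, and let $T$ be the subcomplex with terms
$I^{t-j}K_j$. The Ext modules in the hypothesis are exactly those of the terms of
$K/T$, and their vanishing embeds $R/\fa=\Ext^s_R(K,R)$ into $\Ext^s_R(T,R)$. On
the other hand, if $xI^t\subset \fa I^t$ then multiplication by $x$ sends $T$ into
a subcomplex $D$ of $K$ with $\Ext^s_R(D,R)=0$. Hence $x$ annihilates $R/\fa$.

This argument is carried out in Theorem~\ref{core}. It leads to our main result,
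Theorem~\ref{main}, which is the theorem of Corso and Polini with `Gorenstein'
weakened to `Cohen--Macaulay' and without the unmixedness assumption. It also gives
their global statement \cite[Corollary~2.4]{CP}, for which they appeal to
\cite[Theorem~4.1]{CEU} a second time (see Corollary~\ref{global}). We quote no
result on residual intersections. Apart from the formal properties of Ext, the
tools are the depth lemma and the depth sensitivity of the Koszul complex.

The three lemmas below are known in substance, and we prove them only to make the
note self-contained. Lemma~\ref{dseq} belongs to the theory of $d$-sequences of
Huneke \cite{H2} and of Herzog, Simis and Vasconcelos \cite{HSV}.
Lemmas~\ref{gens} and~\ref{ass} are versions of \cite[Corollary~1.6]{U} and
\cite[Section~3]{CEU}, in a line of argument going back to \cite{AN}; the
reduction to dimension at most $s$ that they provide is the one used in
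\cite{H, CP}. The device of factoring a map through an exact subcomplex of a Koszul
complex appears in the work of Lazarsfeld and Lee on multiplier ideals \cite{LL},
and a related one in the proof of the Brian\c{c}on--Skoda theorem in \cite{MMRS}.
We have not seen it applied to cancellation.

\section{The main results}

All rings are Noetherian. We set $I^n=R$ for $n\leq 0$. The unit ideal has infinite
height and grade, and the zero module has infinite depth. Given elements
$a_1,\ldots,a_s$, we write $\fa_i=(a_1,\ldots,a_i)$, so that $\fa_0=0$.

\begin{Definition}
Let $I$ be an ideal of grade $g$ in a local Cohen--Macaulay ring $R$.
\begin{enumerate}
\item The condition $G_s$ requires $\mu(I_\fp)\leq \hgt \fp$ for all
$\fp\in V(I)$ of height less than $s$.

\item For $s\geq g$, a proper ideal $\fa:I$ is an {\it $s$-residual intersection}
of $I$ if $\fa\subset I$ and $\mu(\fa)\leq s\leq \hgt(\fa:I)$. It is
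{\it geometric} if also $\hgt(I+(\fa:I))>s$.

\item The ideal $I$ is {\it weakly $s$-residually $S_2$} if, for $g\leq i\leq s$,
each geometric $i$-residual intersection of $I$ defines an $S_2$ ring.

\item Elements $a_1,\ldots,a_s$ of a ring form a {\it $d$-sequence} if
$(\fa_i:a_{i+1})\cap \fa_s=\fa_i$ for $0\leq i<s$. We do not require $\fa_s$ to be
proper or minimally generated by the $a_i$, so this property localizes.
\end{enumerate}
\end{Definition}

\subsection{The $d$-sequence case}

\begin{Lemma}\label{dseq}
Let $\fa$ be generated by a $d$-sequence $a_1,\ldots,a_s$ with Koszul complex
$(K,\partial)$. Suppose that $\fa$ has grade at least $g$, where $1\leq g\leq s$.
Then
\begin{itemize}
\item[(a)] $\fa_i\cap\fa^n=\fa_i\fa^{n-1}$ for $0\leq i\leq s$ and $n\geq 1$;
\item[(b)] $\fa^{n+1}:\fa^n=\fa$ for $n\geq 0$;
\item[(c)] the subcomplex of $K$ with terms $\fa^{s-g+1-j}K_j$ is exact.
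\end{itemize}
\end{Lemma}

\begin{proof}
(a) We use induction on $n$ and descending induction on $i$, the cases $n=1$ and
$i=s$ being trivial. An element $y\in\fa_i\cap\fa^n$ lies in
$\fa_{i+1}\fa^{n-1}$, say $y=y'+a_{i+1}c$ with $y'\in\fa_i\fa^{n-1}$ and
$c\in\fa^{n-1}$. Then
$c\in(\fa_i:a_{i+1})\cap\fa^{n-1}=\fa_i\cap\fa^{n-1}=\fa_i\fa^{n-2}$, so
$y\in\fa_i\fa^{n-1}$.

(b) The element $a_1$ is regular, since $\fa(0:a_1)\subset(0:a_1)\cap\fa=0$. If
$x\fa^n\subset\fa^{n+1}$ with $n\geq1$, then
$a_1x\fa^{n-1}\subset\fa_1\cap\fa^{n+1}=a_1\fa^n$ by (a). Thus
$x\fa^{n-1}\subset\fa^n$, and we iterate.

(c) Exactness is clear for $j=0$, and for $j>s-g$ it is the depth sensitivity of
$K$. For the other $j$, let $e_1,\ldots,e_s$ be the basis of $K_1$ and let
$j,n\geq1$. We show by induction on $i$ that a cycle $z\in\fa^nK_j$ involving only
$e_1,\ldots,e_i$ is the boundary of an element of $\fa^{n-1}K_{j+1}$ involving only
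$e_1,\ldots,e_i$. For $i=0$ we have $z=0$. Otherwise write $z=u+e_i\wedge v$, with
$u$ and $v$ free of $e_i$. Then $\partial v=0$ and $a_iv=-\partial u$. We have
$v=\partial w$ for some $w\in\fa^{n-1}K_j$ involving only $e_1,\ldots,e_{i-1}$.
This holds by induction if $j\geq 2$, and if $j=1$ it holds because
$v\in(\fa_{i-1}:a_i)\cap\fa^n=\fa_{i-1}\fa^{n-1}$. Now the induction hypothesis
applies to the cycle $z+\partial(e_i\wedge w)=u+a_iw\in\fa^nK_j$.
\end{proof}

For a bounded complex $C$ of $R$-modules we write, as usual,
$\Ext^s_R(C,R)=H^s(\Hom_R(C,E))$, where $E$ is an injective resolution of $R$. This
$R$-linear functor inverts quasi-isomorphisms and has long exact sequences. On a
module $M$ placed in homological degree $j$ its value is $\Ext^{s-j}_R(M,R)$.
Filtering $C$ by its truncations, one gets $\Ext^s_R(C,R)=0$ in either of the
following cases:
\begin{align}
\Ext^{s-j}_R(C_j,R)&=0 \quad\text{for all } j; \label{terms}\\
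\Ext^{s-j}_R(H_j(C),R)&=0 \quad\text{for all } j. \label{homology}
\end{align}

\begin{Theorem}\label{core}
Let $R$ be a local Cohen--Macaulay ring, let $1\leq g\leq s$, and set $t=s-g$. Let
$\fa\subset I$ be ideals with $\hgt\fa\geq g$ and $\hgt(\fa:I)\geq s$. Suppose that
$\fa$ is generated by a $d$-sequence of length $s$ and that
$\Ext^{g+j}_R(R/I^j,R)=0$ for $1\leq j\leq t$. Then $\fa I^t:I^t=\fa$, and the
associated primes of $R/\fa$ have height at most $s$.
\end{Theorem}

\begin{proof}
Both assertions follow if we prove that $x\in\fa$ whenever
$\hgt(\fa I^t:xI^t)>s$. Indeed, this colon ideal equals $R$ if
$x\in\fa I^t:I^t$, and it always contains $\fa:x$.

Let $K$ be the Koszul complex of the $d$-sequence and set $L=I+(x)$. Define
subcomplexes $T$ and $D$ of $K$ by
\[
T_j=I^{t-j}K_j \ \ (j\geq0), \qquad D_0=\fa L^t+xI^t, \qquad
D_j=L^{t+1-j}K_j \ \ (j\geq 1),
\]
and notice that $xT\subset D$. Since $K$ is a complex of free modules,
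$\Ext^s_R(K,R)=H^s(\Hom_R(K,R))\simeq R/\fa$.

The $j$th term of $K/T$ is a direct sum of copies of $R/I^{t-j}$. It is zero unless
$0\leq j<t$, and $s-j=g+(t-j)$. Hence the hypothesis and \eqref{terms} give
$\Ext^s_R(K/T,R)=0$. Therefore the inclusion $T\subset K$ induces an injection
\[
\rho\colon R/\fa\simeq\Ext^s_R(K,R)\longrightarrow\Ext^s_R(T,R).
\]

Next, let $\fp$ be a prime of height less than $s$. Then $I_\fp=\fa_\fp$ and
$x\fa_\fp^t\subset\fa_\fp^{t+1}$, so $L_\fp=\fa_\fp$ by Lemma~\ref{dseq}(b). Thus
$D_\fp$ is the exact complex of Lemma~\ref{dseq}(c). It follows that every $H_j(D)$
has grade at least $s$. Moreover $H_0(D)=(\fa L^t+xI^t)/\fa L^t$ is annihilated by
$\fa I^t:xI^t$, so it has grade greater than $s$. By \eqref{homology} we obtain
$\Ext^s_R(D,R)=0$.

The map $x\rho$ is induced by the composite
$T\stackrel{x}{\longrightarrow}D\subset K$, so it factors through
$\Ext^s_R(D,R)=0$. As $\rho$ is injective, $x$ annihilates $R/\fa$.
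\end{proof}

\subsection{The residually $S_2$ case}

It remains to produce a $d$-sequence and to localize. In the next two lemmas,
$(R,\fm)$ is a local Cohen--Macaulay ring, $I$ is an ideal of grade $g\geq1$
satisfying $G_s$, and $\fa:I$ is an $s$-residual intersection.

\begin{Lemma}\label{gens}
There are generators $a_1,\ldots,a_s$ of $\fa$ such that $(\fa_i)_\fp=I_\fp$
whenever $\hgt\fp<i\leq s$, and also whenever $\fp\in V(I)$ and
$\hgt\fp\leq i<s$.
\end{Lemma}

\begin{proof}
For a prime $\fp$ of height less than $s$, put $b(\fp)=\hgt\fp$ if $\fp\in V(I)$
and $b(\fp)=\hgt\fp+1$ otherwise; recall that $\fa_\fp=I_\fp$. Put also
$b(\fm)=s$. It suffices to choose $a_1,\ldots,a_s\in\fa$ successively so that
\[
\mu((\fa/\fa_i)_\fp)\leq\max\{0,\,b(\fp)-i\}
\]
wherever $b$ is defined. For $i=0$ this holds by assumption.

Given $a_1,\ldots,a_i$, set $M=\fa/\fa_i$. We need an element of $M$ that is a
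minimal generator of $M_\fp$ at each $\fp$ with $\mu(M_\fp)=b(\fp)-i>0$. Such a
prime $\fp\neq\fm$, with $\mu(M_\fp)=n$, is minimal either in the closed set
$\{\fq \mid \mu(M_\fq)\geq n\}$ or in the intersection of that set with $V(I)$. So
there are finitely many such primes, and we order them so that none contains an
earlier one. If $y\in M$ works at $\fp_1,\ldots,\fp_{k-1}$ but not at $\fp_k$,
replace it by $y+cz$, where $z\in M$ works at $\fp_k$ and
$c\in(\fp_1\cap\cdots\cap\fp_{k-1})\setminus\fp_k$.
\end{proof}

We fix such generators. They satisfy $\hgt(\fa_i:I)\geq i$, and hence
$\hgt\fa_i\geq\min\{i,g\}$. In particular $a_1,\ldots,a_g$ is a regular sequence,
so the following condition holds for $0\leq i\leq g$:
\begin{equation}\tag{$A_i$}
\text{the associated primes of $R/\fa_i$ have height at most $i$.}
\end{equation}

\begin{Lemma}\label{ass}
Let $0\leq i<s$ and suppose that $(A_i)$ holds. Then
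\begin{itemize}
\item[(a)] $(\fa_i:a_{i+1})\cap I=\fa_i$;
\item[(b)] $(A_{i+1})$ holds if $I$ is weakly $(s-1)$-residually $S_2$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We check this at each associated prime $\fp$ of $R/\fa_i$, using
Lemma~\ref{gens}. If $\fp\in V(I)$ then $I_\fp=(\fa_i)_\fp$. If not, then
$(\fa_{i+1})_\fp=I_\fp=R_\fp$, so $a_{i+1}$ is a unit in $R_\fp$.

(b) We may assume $i\geq g$. Part (a) gives $\fa_i:a_{i+1}=\fa_i:I$. With
$S=R/(\fa_i:I)$ we therefore have an exact sequence
\[
0\rightarrow S\xrightarrow{\ a_{i+1}\ }R/\fa_i\longrightarrow
R/\fa_{i+1}\rightarrow0.
\]
By Lemma~\ref{gens}, $\fa_i:I$ is either $R$ or a geometric $i$-residual
intersection, so $S$ satisfies $S_2$. Its associated primes have height at most
$i$, since $S$ embeds in $R/\fa_i$. Let $\hgt\fp\geq i+2$. Then $S_\fp$ is zero or
has dimension at least $2$, so its depth is at least $2$. Also $(R/\fa_i)_\fp$ has
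positive depth by $(A_i)$. By the depth lemma, so does $(R/\fa_{i+1})_\fp$.
\end{proof}

\begin{Theorem}\label{main}
Let $R$ be a local Cohen--Macaulay ring and let $I$ be an ideal of grade $g\geq1$.
Assume that, for some $s\geq g$, the ideal $I$ satisfies $G_s$ and is weakly
$(s-1)$-residually $S_2$, and that $\Ext^{g+j}_R(R/I^j,R)_\fp=0$ for
$1\leq j\leq s-g$ and all $\fp\in V(I)$ of height at most $s$. Then every
$s$-residual intersection $\fa:I$ satisfies
\[
\fa I^t:I^t=\fa \qquad\text{for } 0\leq t\leq s-g.
\]
\end{Theorem}

\begin{proof}
The ideals $\fa I^t:I^t$ contain $\fa$ and increase with $t$, so we may take
$t=s-g$. By Lemma~\ref{ass} and induction, $a_1,\ldots,a_s$ is a $d$-sequence and
$(A_s)$ holds. It is therefore enough to prove the equality at primes $\fp$ of
height at most $s$. If $\fp\notin V(I)$ it is trivial. If $\fp\in V(I)$ it is
Theorem~\ref{core} for $\fa_\fp\subset I_\fp$.
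\end{proof}

When the Ext modules vanish globally, Theorem~\ref{core} can take the place of
Lemma~\ref{ass}(b), and no residual condition is needed.

\begin{Corollary}\label{global}
Let $R$ be a local Cohen--Macaulay ring and let $I$ be an ideal of grade $g\geq1$
satisfying $G_s$, with $\Ext^{g+j}_R(R/I^j,R)=0$ for $1\leq j\leq s-g$. Then
$\fa I^t:I^t=\fa$ for every $s$-residual intersection $\fa:I$ and
$0\leq t\leq s-g$.
\end{Corollary}

\begin{proof}
Let $g\leq i\leq s$ and suppose that $(A_0),\ldots,(A_{i-1})$ hold. Then
$a_1,\ldots,a_i$ is a $d$-sequence by Lemma~\ref{ass}(a). Theorem~\ref{core}, with
$i$ in place of $s$, yields $(A_i)$ and $\fa_iI^{i-g}:I^{i-g}=\fa_i$. By induction
we reach $i=s$.
\end{proof}

\begin{Remark}
\begin{itemize}
\item[(a)] The assumption $g\geq1$ is tacit in \cite{CP} and cannot be avoided. If
$g=0<s$, then $G_s$ forces $I_\fp=0$ at a minimal prime $\fp$ of $R$ containing
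$I$, and so $(\fa I:I)_\fp=R_\fp\neq\fa_\fp$. The other hypotheses do not exclude
this: take $R=k[[x,y]]/(xy)$, $I=(x)$, $\fa=(x^2)$ and $s=1$.

\item[(b)] The theorem on modules of projective dimension one
\cite[Theorem~2.6]{CP} is reduced there, by means of generic Bourbaki ideals, to
\cite[Corollary~2.4]{CP}. We do not repeat that reduction.
Corollary~\ref{global} supplies the statement about ideals that it requires.
\end{itemize}
\end{Remark}

\section{Applications to ideals}

We begin with the companion result \cite[Theorem~2.2]{CP}. It was not needed above,
and it follows from the lemmas alone, much as in \cite{CP}.

\begin{Corollary}
Let $R$ be a local Cohen--Macaulay ring and let $I$ be an unmixed ideal of grade
$g\geq1$ satisfying $G_s$, where $s>g$. Let $\fa:I$ be an $s$-residual
intersection, with $a_1,\ldots,a_s$ as in Lemma~\ref{gens}. For all $t\geq0$ and
$1\leq i\leq s$ one has $\fa_iI^t:I^t\subset I$. Moreover $\fa_iI^t:I^t=\fa_i$ in
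each of these cases:
\begin{itemize}
\item[(a)] $i\leq g$;
\item[(b)] $I$ is weakly $(s-1)$-residually $S_2$, and either $i<s$ or $\fa:I$ is
geometric.
\end{itemize}
\end{Corollary}

\begin{proof}
At each associated prime $\fp$ of $R/I$, the ideal $I_\fp$ is generated by the
regular sequence $a_1,\ldots,a_g$. Hence $\fa_iI^t:I^t\subset I^{t+1}:I^t\subset I$
by Lemma~\ref{dseq}(b). In both (a) and (b) the condition $(A_i)$ holds. So at an
associated prime $\fp$ of $R/\fa_i$ we have either $I_\fp=R_\fp$ or
$I_\fp=(\fa_i)_\fp$, and in either case $(\fa_iI^t:I^t)_\fp=(\fa_i)_\fp$.
\end{proof}

The bounds on reduction numbers in \cite[Corollary~3.2]{CP} carry over to
Cohen--Macaulay rings in the following form, by the same deduction.

\begin{Corollary}
In the setting of Theorem~\ref{main} or of Corollary~\ref{global}, suppose that
$I^{r+1}=\fa I^r$ for some $r\geq0$. Then $r\geq s-g+1$ and
$I^{r-s+g+1}\subset\fa$.
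\end{Corollary}

\begin{proof}
If $r\leq s-g$, then $I\subset\fa I^r:I^r=\fa$, which is impossible since $\fa:I$
is proper. Thus $r>s-g$, and we may cancel $I^{s-g}$ from
$I^{r-s+g+1}I^{s-g}=\fa I^r\subset\fa I^{s-g}$.
\end{proof}

\end{document}
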